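\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Pur}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cmi}{\mathrm{I}(R:C\,|\,B)}

\begin{document}

\title{One-shot quantum state redistribution is complete for\\ two-party quantum communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every two-party conversion of one pure state into another can be encoded as an instance of one-shot quantum state redistribution. The encoding preserves the rounds and the message lengths, and changes the optimal fidelity by an arbitrarily small amount. We then prove that each round of interaction can give an unbounded saving. For every $r$, there are states whose register $C$ can be redistributed with $r$ messages of $O(\log r)$ qubits, while $r-1$ messages require $\log|C|-O(1)$ qubits. Interaction also improves the second-order term for i.i.d.\ sources. Finally, the bound of Anshu, Jain and Warsi is not near-optimal even among one-way protocols: it can be $\log|C|-O(1)$ on a state that needs no communication. All lower bounds allow arbitrary shared entanglement.
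\end{abstract}

\section{Introduction}

In \textit{quantum state redistribution}, Alice ($AC$), Bob ($B$) and a passive Reference ($R$) share a pure state, and the register $C$ has to end up with Bob. The task contains state merging \cite{HOW07} and state splitting as special cases. Devetak and Yard \cite{DY08,YD09} proved that its asymptotic cost is $\frac12\cmi$ qubits per copy. One message from Alice attains this rate, and feedback from Bob does not lower it \cite{BCT16}. The task also underlies quantum information complexity \cite{Tou15}.

The one-shot cost is less well understood. For merging and splitting it is given by the smooth max-information \cite{BCR11}. For the general task, achievability bounds were found in \cite{DHO16,BCT16}, improved by Anshu, Jain and Warsi \cite{AJW18}, and improved again in \cite{ABJNT23}. All these protocols are one-way. The one-way cost has a near-exact expression \cite{ADJ17}, which optimizes over registers of unbounded size. Converse bounds appear in \cite{BCT16,LWD16}.

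The work \cite{AJW18} closes with two questions. Is its protocol optimal? And is the one-shot cost captured by an explicit one-shot version of the conditional mutual information, in the spirit of \cite{BSW15}? The asymptotic theory suggests a positive answer, with no role for interaction. We show that the one-shot task behaves very differently.

{\bf Our results:} Theorem \ref{thm:complete} is a completeness theorem. Given any two pure states $\psi,\phi$ of Alice, Bob and a reference, it constructs a state $\Psi_{RABC}$ whose redistribution is equivalent to converting $\psi$ into $\phi$. The equivalence holds for every schedule of messages, until the communication approaches the trivial cost $\log|C|$. Hence a tight formula for interactive redistribution would give the distributional entanglement-assisted communication complexity of every partial Boolean function, up to a factor of two and a change in the error (Corollary \ref{cor:functions}).

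Theorem \ref{thm:rounds} gives a round hierarchy with the largest possible gap. For every $r$ and $\eps$ there are states that can be redistributed with error $\eps$ using $r$ messages of $O(\log(r/\eps))$ qubits each. With one message fewer, even fidelity $\eps$ requires $\log|C|-\log(8/\eps)$ qubits, where $|C|$ is arbitrarily large. We know of no earlier example in which interaction helps for state redistribution. The gap is also larger than any Boolean function can have, since there removing interaction costs at most an exponential \cite{SZ08}.

The effect survives for i.i.d.\ sources. Theorem \ref{thm:iid} gives a fixed state for which $\nu$ copies cost $\frac{\nu}{2}\cmi-O(1)$ qubits one-way, but at most $\frac{\nu}{2}\cmi-\Omega(\sqrt\nu)$ qubits in total with two messages.

Theorem \ref{thm:compare} answers the first question of \cite{AJW18} negatively, already for one-way protocols. It also rules out two natural classes of one-shot conditional mutual informations as answers to the second.

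{\bf Techniques:} The completeness theorem uses a row of large blocks, each entangled with the Reference. Bob holds those to the left of position $k$, Alice holds those to the right, and block $k$ is the register $C$. The position $k$ is in a broad superposition shared by Alice and Bob, and the Reference has no copy of it. The parties can therefore ``deliver'' $C$ by lowering $k$, without moving any block. We arrange that lowering $k$ requires one conversion $\psi\to\phi$. Superpositions of the states $\psi^{\otimes k}\otimes\phi^{\otimes(n-k)}$ come from the coherent state exchange of Leung, Toner and Watrous \cite{LTW13}, a form of embezzlement \cite{vDH03}. Here the quantity embezzled is correlation with the Reference. Relatedly, Sutter and Renner \cite{SR18} observed that a recovery map which disturbs $B$ can be accurate even when the conditional mutual information is large.

For the hierarchy we use pointer chasing \cite{NW93,KNTZ07} with quantum tables. A pointer selects one of a constant number of measurements on a large register, and the outcome is the next pointer. The measurements are free from each other up to a high order. A party who does not yet know the pointer then cannot send ``all the entries'' without sending a constant fraction of the register. Few measurements of this kind are also behind quantum-to-classical extractors \cite{BFW14} and entanglement tests \cite{AHL14}. Our analysis combines the first-letter projections of free probability \cite{Haa79,Voi98} with a moment bound, and handles a pointer that is correlated with the sender.

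\subsection*{Organisation of the paper}
Section \ref{sec:prelims} fixes the model and collects standard facts. Section \ref{sec:complete} proves completeness and treats the i.i.d.\ setting. Section \ref{sec:rounds} proves the round hierarchy. Section \ref{sec:compare} compares these results with known bounds.

\section{Preliminaries}
\label{sec:prelims}

Registers are finite dimensional and logarithms are to base $2$. The dimension of $X$ is $|X|$, and $\mu_X$ is the maximally mixed state. For a vector $v$, not necessarily normalized, $v_X$ is the marginal of $\ket v\bra v$ on $X$. The fidelity is $\F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ and the purified distance is $\Pur=\sqrt{1-\F^2}$. The von Neumann entropy is denoted $S$, and $\cmi=S(C|B)-S(C|RB)$.

\begin{definition}
A \emph{conversion} $\psi\to\phi$ is a pair of pure states, each shared by Alice, Bob and the Reference.
\begin{enumerate}
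\item {\bf Protocol.} Alice and Bob start from $\psi\otimes\omega$, where $\omega$ is any pure state shared by the two of them. They apply local isometries and exchange messages, and the Reference does nothing. At the end they keep the output registers and discard the rest.
\item {\bf Schedule.} The schedule $s$ of a protocol lists, in order, the sender and the number of qubits of each message. Messages may be empty. The total number of qubits is $|s|$. A \emph{one-way} protocol has a single message, from Alice to Bob.
\item {\bf Fidelity and error.} These are the fidelity and the purified distance between the output and $\phi$. If $U$ is the isometry describing the protocol, the fidelity equals
\[
\max_\zeta|\bra{\phi\otimes\zeta}U\ket{\psi\otimes\omega}|,
\]
where $\zeta$ ranges over unit vectors on the discarded registers.
\item {\bf Optimal values.} $\F_s(\psi\to\phi)$ is the supremum of the fidelity over protocols with schedule $s$. $\Q^\eps(\psi\to\phi)$ is the least $|s|$ of a protocol with error at most $\eps$.
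\end{enumerate}
\end{definition}

The following facts will be needed.

\begin{fact}[Effect of communication]
\label{fact:comm}
Consider a process on registers $X,E,E'$ that does not touch $X$. It consists of local isometries on $E$ and on $E'$ and of messages between them, with at most $q$ qubits going from $E$ to $E'$. Then there is a channel $\Lambda$ on $E'$ such that the initial state $\rho$ and the final state $\rho'$ satisfy
\[
\rho'_{XE'}\preceq 4^q\,\Lambda(\rho_{XE'}).
\]
In particular, if $\rho_{XE'}=\mu_X\otimes\rho_{E'}$, then $\rho'_{XE'}\preceq4^q\mu_X\otimes\tau_{E'}$ for a state $\tau$. In this case $X$ and a given part of $E'$ pass the test for a given maximally entangled state with probability at most $4^q/|X|^2$.
\end{fact}
\begin{proof}
Averaging a state $\sigma_{YZ}$ over the $|Z|^2$ Pauli operators on $Z$ gives $\sigma_Y\otimes\mu_Z$. Hence $\sigma_{YZ}\preceq|Z|^2\sigma_Y\otimes\mu_Z$. Apply this whenever a message $Z$ arrives at $E'$. The channel $\Lambda$ performs the operations of $E'$, with incoming messages replaced by maximally mixed states and outgoing messages discarded. For the last statement, $\mu_X\otimes\tau$ passes the test with probability $1/|X|^2$.
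\end{proof}

\begin{fact}[Factorization, \cite{Dou66}]
\label{fact:douglas}
Let $u,v$ be vectors on $YZ$ with $v_Y\preceq c\,u_Y$. Then $v=Vu$ for an operator $V$ on $Z$ with $\|V\|^2\le c$. Every operator $0\preceq M\preceq c\,u_Y$ equals $v_Y$ for some vector $v$ on $YZ$.
\end{fact}

\begin{fact}[Guessing probability, \cite{KRS09}]
\label{fact:guess}
The optimal probability of guessing $c$ from the second register of a state $\sum_c\ket c\bra c\otimes\omega_c$ is $\min\{\Tr M:M\succeq\omega_c\text{ for all }c\}$.
\end{fact}

\begin{fact}[Parallel sum, \cite{AD69}]
\label{fact:parallel}
For $M,N\succeq0$, the parallel sum $M:N\succeq0$ is defined by
\[
\bra x(M:N)\ket x=\inf_{y+z=x}\big(\bra yM\ket y+\bra zN\ket z\big).
\]
It is monotone in both arguments and is dominated by each of them. Moreover, $M:(\gamma^{-1}M)=M/(1+\gamma)$ for $\gamma>0$.
\end{fact}

\begin{fact}[Continuity, \cite{Win16}]
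\label{fact:cont}
If $\Pur(\rho_{XY},\sigma_{XY})\le\eps\le1$, then $|S(X|Y)_\rho-S(X|Y)_\sigma|\le2\eps\log|X|+2$.
\end{fact}

\begin{fact}[Symmetric chains, \cite{dBTK51}]
\label{fact:chains}
The subsets of $[\nu]$ can be partitioned into $\binom{\nu}{\lfloor\nu/2\rfloor}\le2^\nu/\sqrt\nu$ chains, in each of which consecutive sets differ by one element.
\end{fact}

Let $\Gamma$ be the free product of $K$ cyclic groups of order $K$, with generators $g_c$ for $c\in\mathbb Z_K$. A \emph{letter} is an element $g_c^a$ with $a\neq0$. The \emph{length} of an element is the number of letters in its reduced word.

\begin{fact}[Finite quotients]
\label{fact:quotient}
For every $h\ge1$, the group $\Gamma$ has a finite quotient $\Gamma_0$ with $\log|\Gamma_0|=O_K(h)$ in which no nontrivial element of length at most $h$ becomes trivial.
\end{fact}
\begin{proof}
The kernel of $\Gamma\to\mathbb Z_K^K$ has finite index and meets every conjugate of a factor trivially. By the Kurosh subgroup theorem it is a finitely generated free group, so it embeds in $SL_2(\mathbb Z)$. Inducing this representation gives an embedding $\Gamma\subset GL_d(\mathbb Z)$, with $d$ depending only on $K$. If all letters have entries at most $b$ in absolute value, then elements of length at most $h$ have entries at most $(db)^h$. Reduce modulo $(db)^h+2$.
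\end{proof}

\section{A completeness theorem for quantum state redistribution}
\label{sec:complete}

\textbf{Quantum state redistribution task}: This is the conversion whose initial and target states are the same vector $\Psi_{RABC}$. Alice holds $AC$ and Bob holds $B$ at the start. Alice holds $A$ and Bob holds $BC$ at the end. We write $\F_s(\Psi)$ and $\Q^\eps(\Psi)$ for its optimal values.

By appending registers in the state $\ket0$, any conversion may be assumed to have both of its states on the same registers $R'A'B'$.

\begin{theorem}[Completeness]
\label{thm:complete}
Let $\psi,\phi$ be pure states on $R'A'B'$, and let $m\ge1$ and $n\ge2$ be integers. There is an explicit pure state $\Psi_{RABC}$ on $O(n(m+\log|R'A'B'|))$ qubits, with $\log|C|=m$ and $\cmi=2m$, such that for every schedule $s$,
\[
\cos\Big(\frac{\pi}{n+1}\Big)\,\F_s(\psi\to\phi)\ \le\ \F_s(\Psi)\ \le\ \F_s(\psi\to\phi)+2^{|s|-m+2}.
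\]
\end{theorem}

For example, let $\psi\to\phi$ be the task in which Bob hands Alice one qubit that is maximally entangled with the Reference. A single qubit from Bob then redistributes $\Psi$ with error at most $\pi/(n+1)$. By Fact \ref{fact:comm}, a one-way protocol for $\psi\to\phi$ has fidelity at most $1/2$. So $m-4$ qubits from Alice cannot redistribute $\Psi$ with fidelity above $3/4$.

\vspace{0.1in}
\noindent\textit{Outline of the proof:} The state $\Psi$ is a superposition of branches $k=1,\dots,n$. Passing from branch $k$ of the input to branch $k-1$ of the target moves no block between the parties (Figure \ref{fig:shift}), and needs exactly one conversion. Passing to any other branch moves at least $m$ qubits. The amplitudes vary slowly with $k$, so the shift is barely visible.

\begin{figure}[ht]
\centering
\begin{tabular}{l|cccc}
 & block $k-2$ & block $k-1$ & block $k$ & block $k+1$\\ \hline
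input, branch $k$ & Bob & Bob & Alice (in $C$) & Alice\\
target, branch $k$ & Bob & Bob & Bob (in $C$) & Alice\\
target, branch $k-1$ & Bob & Bob (in $C$) & Alice & Alice
\end{tabular}
\caption{\small The owners of the blocks are the same in the first and the last row.}
\label{fig:shift}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
There are three parts.

\vspace{0.1in}
\noindent{\bf 1. The state and its registers:} For $j\in[n]$, \emph{slot} $j$ is a copy $R_jA_jB_j$ of $R'A'B'$. \emph{Block} $j$ is an $m$-qubit system maximally entangled with a register $L_j$ of the Reference. Alice has $m$-qubit registers $X_1,\dots,X_n$ and $C$, and Bob has $m$-qubit registers $Y_1,\dots,Y_n$. Any of these that stores no block is in the state $\ket0$. The two parties also have counters $J_A,J_B$ with values in $\{0,\dots,n\}$.

For $k\in[n]$, the \emph{branch} $\ket{\beta_k}$ is the state in which
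\begin{itemize}
\item both counters contain $k$;
\item slots $1,\dots,k$ contain $\psi$, and slots $k+1,\dots,n$ contain $\phi$;
\item block $j$ is stored in $Y_j$ if $j<k$, in $C$ if $j=k$, and in $X_j$ if $j>k$.
\end{itemize}
Let $R$ consist of all $R_j,L_j$. Let $A$ consist of $J_A$ and all $A_j,X_j$, and let $B$ consist of $J_B$ and all $B_j,Y_j$. Define
\[
\ket\Psi=\sum_{k=1}^n\alpha_k\ket{\beta_k},\qquad \alpha_k=\sqrt{\tfrac2{n+1}}\,\sin\tfrac{\pi k}{n+1}.
\]
The amplitudes satisfy $\sum_k\alpha_k^2=1$ and $\sum_{k=2}^n\alpha_k\alpha_{k-1}=\cos\frac\pi{n+1}$.

Tracing out either counter leaves a mixture of branches, and in each branch $C$ is maximally entangled with part of $R$. Hence $\Psi_{BC}=\Psi_B\otimes\mu_C$ and $\Psi_{AC}=\Psi_A\otimes\mu_C$. Since $\Psi$ is pure, $\cmi=S(C|B)+S(C|A)=2m$.

\vspace{0.1in}
\noindent{\bf 2. From a conversion protocol to a redistribution protocol:} Take a protocol for $\psi\to\phi$ with schedule $s$, fidelity $f$ and optimal vector $\zeta$. The parties act as follows, each controlling on the value $k$ of their own counter.
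\begin{enumerate}
\item Alice swaps $C$ with $X_k$. Her register $C$ is now $\ket0$ in every branch, and she discards it.
\item Bob introduces a register $C$ in the state $\ket0$. If $k\ge2$, he swaps it with $Y_{k-1}$.
\item They swap $A_k$ and $B_k$ into fresh working registers, run the conversion protocol there, and swap its output back. The conversion protocol itself does not depend on $k$.
\item Both lower their counter by one, modulo $n+1$.
\end{enumerate}
The schedule is $s$. For $k\ge2$, the image of $\beta_k$ has overlap $f$ with $\beta_{k-1}\otimes\zeta$, the working registers having returned to $\ket0$. The counters make it orthogonal to all other target branches. The image of $\beta_1$ has counter value $0$ and is orthogonal to the target. So the fidelity is at least $f\sum_{k\geq2}\alpha_k\alpha_{k-1}=f\cos\frac\pi{n+1}$.

\vspace{0.1in}
\noindent{\bf 3. From a redistribution protocol to a conversion protocol:} Take a protocol $U$ for $\Psi$ with schedule $s$ and shared state $\omega$, and any unit vector $\zeta$. Put
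\[
a(k,k')=\bra{\beta_{k'}\otimes\zeta}U\ket{\beta_k\otimes\omega},\qquad t=k'-k+1,
\]
where $C$ belongs to Alice in the ket and to Bob in the bra.

Suppose $t=0$. Slot $k$ contains $\psi$ in $\beta_k$ and $\phi$ in $\beta_{k-1}$, and in both it is in product with everything else. Give Alice all the reference registers other than $R_k$, and let her leave them untouched. Then the rest of $\beta_k\otimes\omega$ is a shared entangled state, and the rest of $\beta_{k-1}\otimes\zeta$ is a unit vector on discarded registers. This exhibits $U$ as a protocol for $\psi\to\phi$ with schedule $s$. Therefore $|a(k,k-1)|\le\F_s(\psi\to\phi)$.

Suppose $t>0$. The $t$ blocks $k,\dots,k'$ belong to Alice in the input and to Bob in the target. Their reference registers start maximally mixed and independent of Bob. Fact \ref{fact:comm} gives $|a(k,k')|^2\le4^{|s|-tm}$. If $t<0$, the $|t|$ blocks $k'+1,\dots,k-1$ go from Bob to Alice, and the same argument gives $|a(k,k')|^2\le4^{|s|-|t|m}$.

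For each $t$, the Cauchy--Schwarz inequality gives $\sum_k\alpha_k\alpha_{k-1+t}\le1$. Hence
\[
\Big|\sum_{k,k'}\alpha_k\alpha_{k'}\,a(k,k')\Big|\le\F_s(\psi\to\phi)+2\sum_{t\ge1}2^{|s|-tm}\le\F_s(\psi\to\phi)+2^{|s|-m+2}.\qedhere
\]
\end{proof}

\subsection{Consequences for the communication cost}

\begin{cor}
\label{cor:cost}
Let $\eps,\delta>0$ with $\eps+\delta<1$, and take $n=\lceil\pi/\delta\rceil$ in Theorem \ref{thm:complete}. Then
\[
\Q^{\eps+\delta}(\Psi)\le\min\{m,\ \Q^\eps(\psi\to\phi)\},\qquad
\Q^\eps(\Psi)\ge\min\Big\{m-\log\frac8{\delta^2},\ \Q^{\eps+\delta}(\psi\to\phi)\Big\}.
\]
\end{cor}
\begin{proof}
Sending $C$ costs $m$ qubits. Part 2 of the proof above turns error $\eps$ into error at most $\sqrt{\eps^2+\delta^2}$. Conversely, suppose $\F_s(\Psi)\ge\sqrt{1-\eps^2}$ and $|s|\le m-\log(8/\delta^2)$. Then $\F_s(\psi\to\phi)\ge\sqrt{1-\eps^2}-\delta^2/2$. This is positive, and its square is at least $1-\eps^2-\delta^2>1-(\eps+\delta)^2$.
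\end{proof}

Let $f:\mathcal X\times\mathcal Y\to\{0,1\}$, and let $p$ be a distribution on $\mathcal X\times\mathcal Y$. Partial functions are covered by restricting the support of $p$. Let $\Q^\eta_p(f)$ be the least entanglement-assisted quantum communication with which Bob can output $f(x,y)$ with error probability at most $\eta$ under $p$.

\begin{cor}
\label{cor:functions}
For every $f,p$ and $0<\delta<\eps$ with $\eps+\delta<1$, there is an explicit state $\Psi_{RABC}$ with
\[
\Q_p^{(\eps+\delta)^2}(f)\ \le\ \Q^\eps(\Psi)\ \le\ 2\,\Q_p^{(\eps-\delta)^2/2}(f).
\]
\end{cor}
\begin{proof}
Let $\ket\psi=\sum_{x,y}\sqrt{p(x,y)}\,\ket{x,y}_{R'}\ket x_{A'}\ket{y,0}_{B'}$, and let $\phi$ be the same state with $f(x,y)$ in place of $0$. A conversion protocol with error $\theta$ computes $f$ with error probability at most $\theta^2$.

Conversely, given a protocol for $f$ with error probability $\eta$, run it coherently, copy the answer, and run it backwards. This doubles the communication. The overlap of the result with $\phi\otimes\omega$ is the success probability, so the error is at most $\sqrt{2\eta}$.

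Now apply Corollary \ref{cor:cost} with $m=\lceil\log|\mathcal X|\rceil+\lceil\log(8/\delta^2)\rceil$, noting that $\Q_p^\eta(f)\le\lceil\log|\mathcal X|\rceil$ for all $\eta$.
\end{proof}

\subsection{Asymptotic and i.i.d.\ analysis}

Interaction does not change the first-order rate \cite{BCT16}. We now show that it changes the second-order term, even when Bob's qubits are charged in full.

\begin{theorem}[Second-order advantage]
\label{thm:iid}
Let $m\ge2$. Let $\Psi$ be the state of Theorem \ref{thm:complete} with $n=2$, for the conversion in which Bob hands Alice one qubit that is maximally entangled with the Reference. Thus $\frac12\cmi=m$. For all $\eps\in(0,1)$ and $\nu\ge1$, the following hold for redistributing $\Psi^{\otimes\nu}$ with error at most $\eps$.
\begin{enumerate}
\item There is a two-message protocol with $\nu m-(m-1)\lfloor\eps^2\sqrt\nu/2\rfloor$ qubits in total.
\item Every one-way protocol sends at least $\nu m-m\log\frac{16}{1-\eps^2}$ qubits.
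\end{enumerate}
\end{theorem}
\begin{proof}
Here $\alpha_1=\alpha_2=1/\sqrt2$. So $\Psi^{\otimes\nu}$ is a uniform superposition of branches, indexed by the set $x\subseteq[\nu]$ of copies whose counters equal $2$. Call the entangled qubit of slot $2$ a \emph{token}. In branch $x$, Alice holds $\nu-|x|$ tokens. Bob holds $|x|$ blocks in the input and $\nu+|x|$ blocks in the target.

\emph{Item 1.} Put $\Delta=\lfloor\eps^2\sqrt\nu/2\rfloor$. Let $g(x)$ be the set $\Delta$ steps below $x$ in its chain from Fact \ref{fact:chains}, when it exists. The map $g$ is injective. It is undefined on at most $\Delta$ sets of each chain, hence on at most a fraction $\Delta/\sqrt\nu$ of all sets.

Both parties know $x$ coherently. On the $\Delta$ copies in $x\setminus g(x)$ they perform steps 1--3 of the protocol above, for which Bob sends $\Delta$ tokens. On the remaining copies Alice sends $C$, which takes $(\nu-\Delta)m$ qubits. Both then relabel their counters from $x$ to $g(x)$. If $g(x)$ is undefined, they send blank messages and raise a local flag.

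Whenever $g(x)$ is defined, input branch $x$ becomes exactly target branch $g(x)$, with all ancillas in the state $\ket0$. The fidelity is therefore at least $1-\Delta/\sqrt\nu\ge1-\eps^2/2$, and the error is at most $\eps$.

\emph{Item 2.} Write $\Psi^{\otimes\nu}=\sum_wb_w\Psi_w$, where $\Psi_w$ is the normalized sum of the branches with $|x|=w$. For a one-way protocol $U$ with $q$ qubits, put
\[
a(w,w')=\bra{\Psi_{w'}\otimes\zeta}U\ket{\Psi_w\otimes\omega},\qquad t=w-w'.
\]
Consider the following test on $R$ and Bob's output. It reads $x'$ from his counters and checks that $|x'|=w'$. It then checks that the $\nu+w'$ blocks assigned to him by $x'$ are maximally entangled with their references. The target $\Psi_{w'}$ always passes, so $|a(w,w')|^2$ is at most the passing probability on input $\Psi_w$.

By Fact \ref{fact:comm}, this probability is at most $4^q$ times the passing probability when Bob produces his output from his initial registers by a fixed channel. Alice holds a copy of $x$, so the initial state of $R$ and Bob is a mixture over $x$. For each $x$ and each outcome $x'$, at least $\nu-t$ of the tested references are maximally mixed and independent of Bob. Hence $|a(w,w')|\le2^{q-(\nu-t)m}$.

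The same argument applies to Alice and her tokens. She receives nothing, and for $t>0$ she needs at least $t$ new tokens. Hence $|a(w,w')|\le2^{-t}$, a bound that is trivial for $t\le0$.

Write $q=(\nu-D)m$; we may assume $D\ge0$. Since $\sum_wb_wb_{w-t}\le1$ for each $t$, the fidelity is at most
\[
\sum_{t\ge D/2}2^{-t}+\sum_{t<D/2}2^{(t-D)m}\le4\cdot2^{-D/2}.
\]
Fidelity at least $\sqrt{1-\eps^2}$ forces $D\le\log\frac{16}{1-\eps^2}$.
\end{proof}

\section{An unbounded round hierarchy}
\label{sec:rounds}

Name the two parties $\cP_1$ and $\cP_2$, in either order, and put $\cP_{i+2}=\cP_i$.

\begin{theorem}[Round hierarchy]
\label{thm:rounds}
Fix $r\ge1$ and $\eps\in(0,1)$, and let $\ell=\lceil2\log(14r/\eps)\rceil$. For every $m\geq 1$ there is a pure state $\Psi_{RABC}$ on $O_{r,\eps}(m)$ qubits, with $\log|C|=m$, such that the following hold.
\begin{enumerate}
\item There is a protocol with error at most $\eps$ that uses $r$ alternating messages of $\ell$ qubits each, the first sent by $\cP_1$. It needs no shared entanglement.
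\item Every protocol with $r$ alternating messages, the first sent by $\cP_2$, and with at most $m-\log(8/\eps)$ qubits in total, has fidelity at most $\eps$.
\end{enumerate}
Since messages may be empty, item 2 covers all protocols with fewer than $r$ messages, whoever starts.
\end{theorem}

\noindent\textit{Outline of the proof:} By Theorem \ref{thm:complete}, it suffices to find a conversion with this behaviour. We use a chain of pointers $c_1,\dots,c_r$. The pointer $c_{i+1}$ is the outcome of measurement number $c_i$ on a table held by $\cP_{i+1}$. If the wrong party starts, then $\cP_{i+1}$ always speaks before learning $c_i$. Claim \ref{claim:step} shows that such a message says almost nothing about $c_{i+1}$, provided it is short compared with the table.

\begin{proof}[Proof of Theorem \ref{thm:rounds}]
There are three parts.

\vspace{0.1in}
\noindent{\bf 1. The state and its registers:} Put
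\begin{equation}
\label{eq:params}
K=2^\ell,\qquad\gamma=1/r,\qquad\lambda=4^m,\qquad h=\lceil4\gamma^{-2}\log(2\lambda K/\gamma)\rceil.
\end{equation}
Let $\Gamma_0$ be the quotient given by Fact \ref{fact:quotient}, so that $\log|\Gamma_0|=O_{r,\eps}(m)$. Let $u$ be its left regular representation on $\mathbb C[\Gamma_0]$. For each $c\in\mathbb Z_K$, the spectral projections of $u(g_c)$,
\begin{equation}
\label{eq:proj}
\Pi_{c,j}=\frac1K\sum_{a\in\mathbb Z_K}e^{-2\pi\mathrm i\,aj/K}\,u(g_c^a),\qquad j\in\mathbb Z_K,
\end{equation}
form a projective measurement.

For $i\in[r]$, the party $\cP_i$ holds a \emph{table} $T_i$ that is maximally entangled with a reference register $R'_i$. The table $T_1$ has dimension $K$, and the other tables are copies of $\mathbb C[\Gamma_0]$. Let $\psi$ be the product of these $r$ maximally entangled states.

Define the \emph{pointers} by measuring the reference registers. The pointer $c_1$ is the outcome of the standard basis measurement on $R'_1$. For $i\geq1$, the pointer $c_{i+1}$ is the outcome of $\{\Pi_{c_i,j}\}_j$ on $R'_{i+1}$. These measurements commute with everything that Alice and Bob do.

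\vspace{0.1in}
\noindent{\bf 2. The protocol:} For $i=1,\dots,r$ in turn, the party $\cP_i$ measures $T_i$ coherently. For $i=1$ the measurement is in the standard basis. For $i>1$ it consists of the transposes $\{\Pi_{c,j}^{\mathsf T}\}_j$, controlled on the message $c$ just received. The party records the outcome in two fresh $\ell$-qubit registers, keeps one and sends the other.

Let $\phi$ be the resulting pure state. This protocol performs $\psi\to\phi$ exactly. A projection on one half of a maximally entangled state acts as its transpose on the other half. So in $\phi$, the last message, held by $\cP_{r+1}$, equals the pointer $c_r$ with certainty.

Let $\Psi$ be the state of Theorem \ref{thm:complete} for this conversion, with $n=\lceil\pi/\eps\rceil$. Item 1 and the bound on the size of $\Psi$ follow.

\vspace{0.1in}
\noindent{\bf 3. The lower bound:} Consider a protocol for $\psi\to\phi$ with at most $m$ qubits, in which message $i$ is sent by $\cP_{i+1}$ for $i=1,\dots,r$. Let \emph{time} $i$ be the moment just after message $i-1$ is delivered, time $1$ being the start. Let $p_i$ be the optimal probability of guessing $c_i$ from $R'_{i+1}$ together with all registers of $\cP_{i+1}$ at time $i$. Here $R'_{r+1}$ is trivial. Clearly $p_1=1/K$.

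Fix $i<r$, and let $\Omega$ be the global pure state at time $i+1$, with the reference registers unmeasured. Put $X=R'_{i+1}$. Let $E$ be the registers of $\cP_{i+1}$ at that time, and let $E'$ be everything else. Then:
\begin{itemize}
\item Initially $X$ was purified by $T_{i+1}$, which belonged to $\cP_{i+1}$. So Fact \ref{fact:comm} gives $\Omega_{XE'}\preceq\lambda\,\mu_X\otimes\tau_{E'}$ for a state $\tau$.
\item The pointer $c_i$ is the outcome of a projective measurement on $R'_1\cdots R'_i$, which is part of $E'$.
\item The party $\cP_{i+1}$ receives nothing between times $i$ and $i+1$. So $c_i$ can be guessed from $XE$ with probability at most $p_i$.
\item The registers in the definition of $p_{i+1}$ lie in $E'$ and are disjoint from $R'_1\cdots R'_i$.
\end{itemize}
Claim \ref{claim:step} below therefore applies, and gives $p_{i+1}\le(1+1/r)^3p_i+2r/K$. Iterating,
\[
p_r\le e^3\,\frac{1+2r(r-1)}K\le\frac{41r^2}K\le\frac{\eps^2}4.
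\]
The party $\cP_{r+1}$ receives nothing after time $r$. Its output copy of the last pointer thus agrees with $c_r$ with probability at most $p_r$. The state $\phi$ passes this test with certainty, so the fidelity of the protocol is at most $\sqrt{p_r}\le\eps/2$.

Hence $\F_s(\psi\to\phi)\le\eps/2$ for every schedule $s$ in item 2. Theorem \ref{thm:complete} now gives $\F_s(\Psi)\le\eps/2+2^{|s|-m+2}\le\eps$.
\end{proof}

\subsection{Claims used in the proof of Theorem \ref{thm:rounds}}

We keep the parameters \eqref{eq:params} and the measurements \eqref{eq:proj} on $X=\mathbb C[\Gamma_0]$. Put
\[
\kappa=\frac{1+\gamma^{-1}}K,\qquad z=1+\gamma+\kappa K=2+\gamma+\gamma^{-1}\le\frac4\gamma.
\]

\begin{claim}[Moment bound]
\label{claim:moment}
Let $N_{c,j}\succeq0$ be operators on a register $E'$ with $W_c:=\sum_jN_{c,j}\preceq\id$ for every $c$. Define
\[
M_c=\sum_j\Pi_{c,j}\otimes N_{c,j},\qquad Z=\sum_c\big(M_c+\kappa(\id-W_c)\big)\succeq0.
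\]
Then $\Tr[(\mu_X\otimes\tau)Z^h]\le z^h\,\Tr\,\tau$ for every $\tau\succeq0$ on $E'$.
\end{claim}
\begin{proof}
Define $\hat\Pi_{c,j},\hat M_c,\hat Z$ by the same formulas, using the left regular representation of the infinite group $\Gamma$ on $\ell^2(\Gamma)$. Let $e_c$ project onto the span of the reduced words whose first letter is a power of $g_c$. These projections are mutually orthogonal.

For $a\ne0$, multiplication by $g_c^a$ maps the range of $\id-e_c$ into the range of $e_c$. Therefore
\[
(\id-e_c)\hat\Pi_{c,j}(\id-e_c)=\frac{\id-e_c}K,\qquad\text{and so}\qquad(\id-e_c)\hat M_c(\id-e_c)=\frac{(\id-e_c)\otimes W_c}K\preceq\frac{W_c}K.
\]
Also $0\preceq\hat M_c\preceq\id$. Splitting a vector $x$ as $e_cx+(\id-e_c)x$, we obtain
\[
\|\hat M_c^{1/2}x\|\le\|e_cx\|+K^{-1/2}\|W_c^{1/2}x\|.
\]
Square this, using $(a+b)^2\le(1+\gamma)a^2+(1+\gamma^{-1})b^2$. The result is $\hat M_c\preceq(1+\gamma)e_c+\kappa W_c$. Summing over $c$ gives $0\preceq\hat Z\preceq z\id$.

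Now expand $Z^h$ as a sum of terms $u(w)\otimes O_w$, where $w\in\Gamma$ has length at most $h$ and $O_w$ acts on $E'$. The normalized trace of $u(w)$ is $1$ if $w$ is trivial in $\Gamma_0$, and $0$ otherwise. By Fact \ref{fact:quotient}, such a $w$ is trivial in $\Gamma_0$ exactly when it is trivial in $\Gamma$. Writing $\ket e\in\ell^2(\Gamma)$ for the identity element, we conclude that
\[
\Tr[(\mu_X\otimes\tau)Z^h]=\Tr\big[\tau\,\bra e\hat Z^h\ket e\big]\le z^h\,\Tr\,\tau.\qedhere
\]
\end{proof}

\begin{claim}[Eliminating one message]
\label{claim:step}
Let $\Omega$ be a pure state on $XEE'$ with $\Omega_{XE'}\preceq\lambda\,\mu_X\otimes\tau_{E'}$ for a state $\tau$. Let $\{G_c\}_{c\in\mathbb Z_K}$ be a projective measurement on $E'$, and let $\{N_j\}_{j\in\mathbb Z_K}$ be a POVM on $E'$ that commutes with it. Let $p$ be the optimal probability of guessing $c$ from $XE$, and let
\[
p'=\sum_{c,j}\bra\Omega\,\Pi_{c,j}\otimes G_cN_j\,\ket\Omega.
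\]
Then $p'\le(1+\gamma)^3p+\dfrac2{\gamma K}$.
\end{claim}
\begin{proof}
We first write all the vectors $G_c\Omega$ as images of one short vector. Put $\omega_c=(G_c\Omega)_{XE}$, so that $\sum_c\omega_c=\Omega_{XE}$. By Fact \ref{fact:guess}, there is an operator $Y$ with $Y\succeq\omega_c$ for all $c$ and $\Tr\,Y=p$. Define
\[
Y'=(1+\gamma)\big(Y:\gamma^{-1}\Omega_{XE}\big),\qquad y=\Tr\,Y'.
\]
By Fact \ref{fact:parallel},
\[
Y'\succeq(1+\gamma)(\omega_c:\gamma^{-1}\omega_c)=\omega_c,\qquad Y'\preceq(1+\gamma)Y,\qquad Y'\preceq\frac2\gamma\,\Omega_{XE}.
\]
Some $\omega_c$ has trace at least $1/K$, so $1/K\le y\le(1+\gamma)p$.

By Fact \ref{fact:douglas}, there is an operator $V$ on $E'$ with $\|V\|^2\le2/\gamma$ such that $\xi=V\Omega$ satisfies $\xi_{XE}=Y'$. By the same fact, there are contractions $V_c$ on $E'$ with $G_c\Omega=V_c\xi$.

Apply Claim \ref{claim:moment} with $N_{c,j}=V_c^\dagger N_jV_c$, so that $W_c=V_c^\dagger V_c\preceq\id$. We have
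\[
\sum_c\bra\xi M_c\ket\xi=p',\qquad\sum_c\bra\xi W_c\ket\xi=\sum_c\|G_c\Omega\|^2=1,\qquad\|\xi\|^2=y.
\]
It follows that
\begin{equation}
\label{eq:Zvalue}
\bra\xi Z\ket\xi=p'+\kappa Ky-\kappa.
\end{equation}
On the other hand, $\xi_{XE'}\preceq\lambda\,\mu_X\otimes V\tau V^\dagger$, and so $\bra\xi Z^h\ket\xi\le(2\lambda/\gamma)z^h$. Therefore
\[
\frac{\bra\xi Z\ket\xi}y\overset{(1)}\le\Big(\frac{\bra\xi Z^h\ket\xi}y\Big)^{1/h}\overset{(2)}\le z\Big(\frac{2\lambda K}\gamma\Big)^{1/h}\overset{(3)}\le z\Big(1+\frac{\gamma^2}4\Big)\overset{(4)}\le z+\gamma.
\]
Here (1) is Jensen's inequality and (2) uses $y\ge1/K$. Step (3) uses the choice of $h$ and $2^x\le1+x$ on $[0,1]$, and (4) uses $z\le4/\gamma$.

Since $z+\gamma=1+2\gamma+\kappa K$, comparison with \eqref{eq:Zvalue} gives
\[
p'\le(1+2\gamma)y+\kappa\le(1+\gamma)^3p+\frac2{\gamma K}.\qedhere
\]
\end{proof}

\section{Comparison with previous work}
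\label{sec:compare}

\subsection{Comparison with the achievability bounds}

Theorem \ref{thm:rounds}, with $r=1$ and $\cP_1=$ Bob, shows that every one-way bound can be arbitrarily far from the interactive cost. This applies to \cite{DHO16,BCT16,AJW18,ABJNT23}, and to the near-exact one-way expression of \cite{ADJ17}. We now show that the bound of \cite{AJW18} can be arbitrarily far from the one-way cost as well.

Theorem 1 of \cite{AJW18} gives a one-way protocol for $\Phi_{RABC}$ with error $3\eps_1+6\eps_2$. Its cost is at most the smaller of
\begin{equation}
\label{eq:ajw}
\frac12\inf_{\sigma_C}\Big(\inf_{\Phi'}\mathrm D_{\max}(\Phi'_{RBC}\|\Phi'_{RB}\otimes\sigma_C)-\sup_{\Phi''}\mathrm D_{\mathrm H}^{\eps_2^2}(\Phi''_{BC}\|\Phi''_B\otimes\sigma_C)\Big)+\log\frac1{\eps_1\eps_2}
\end{equation}
and the same expression with $A$ in place of $B$. Here $\Pur(\Phi'_{RBC},\Phi_{RBC})\le\eps_1$ and $\Pur(\Phi''_{BC},\Phi_{BC})\le\eps_2$. The symbols $\mathrm D_{\max}$ and $\mathrm D_{\mathrm H}$ denote the max-relative entropy and the hypothesis testing relative entropy.

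\begin{theorem}
\label{thm:compare}
For every $m\ge1$ and $\delta\in(0,1)$, there is a pure state $\Psi_{RABC}$ with $\log|C|=m$ and the following properties.
\begin{enumerate}
\item $\Psi$ can be redistributed with error at most $\delta$, with no communication and no shared entanglement.
\item Every state within purified distance $\eps$ of $\Psi_{RBC}$ has $\cmi\ge2m(1-2\eps)-4$.
\item There is a pure state $\tilde\Psi$ whose marginal on $RBC$ arises from $\Psi_{RBC}$ by copying a classical register of $B$ into $R$, such that every protocol for $\tilde\Psi$ with $q$ qubits has fidelity at most $2^{q-m}$.
\item If $3\eps_1+6\eps_2\le1/2$, then both forms of the bound \eqref{eq:ajw} are at least $m-1$ on $\Psi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the state of Theorem \ref{thm:complete} with $R'A'B'$ trivial and $n=\lceil\pi/\delta\rceil$. Item 1 is part 2 of the proof of that theorem. Item 2 follows from $S(C|B)=m$, $S(C|RB)=-m$ and Fact \ref{fact:cont}.

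For item 3, let $\ket{\tilde\Psi}=\sum_k\alpha_k\ket k\ket{\beta_k}$, where the new register belongs to $R$. The protocol cannot act on this register. So the overlap with the target is $\sum_k\alpha_k^2\,a(k,k)$, and $|a(k,k)|\le2^{q-m}$ by the case $t=1$ in the proof of Theorem \ref{thm:complete}. The counter $J_B$ is classical in $\Psi_{RBC}$, and $\tilde\Psi_{RBC}$ is the image of $\Psi_{RBC}$ under the isometry on $RB$ that copies it.

For item 4, this isometry maps every admissible $\Phi'$ for $\Psi$ to an admissible $\Phi'$ for $\tilde\Psi$ with the same value of $\mathrm D_{\max}$. Also $\tilde\Psi_{BC}=\Psi_{BC}$. Hence \eqref{eq:ajw} is no larger on $\tilde\Psi$ than on $\Psi$. On $\tilde\Psi$ it bounds the cost of a protocol with fidelity at least $\sqrt3/2$, so it is at least $m-1$ by item 3. The form with $A$ is handled by copying $J_A$.
\end{proof}

The parameter $\delta$ is independent of $\eps_1,\eps_2$, so the gap cannot be closed by comparing with a smaller error. The theorem also excludes two natural kinds of one-shot conditional mutual information as characterizations of the cost.
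\begin{itemize}
\item Item 2 excludes the minimum, over a small ball of states, of any quantity that dominates $\cmi$.
\item Item 3 excludes any quantity that is unchanged when a classical part of the conditioning register $B$ is copied into $R$. The conditional mutual information has this invariance. So does the expression $\mathrm H_{\max}^{\eps_1}(C|B)-\mathrm H_{\min}^{\eps_2}(C|RB)$ of \cite{BCT16}.
\end{itemize}

\subsection{Comparison with converse bounds and round separations}

Any converse that remains valid with feedback also fails to capture the one-way cost. In the case $r=1$, $\cP_1=$ Bob of Theorem \ref{thm:rounds}, Alice sends nothing when feedback is allowed, and nearly $\log|C|$ qubits when it is not.

The size of our states is close to necessary. Each qubit that Bob receives lowers the entropy of $R$ conditioned on his registers by at most $2$, and his own operations cannot lower it. By Fact \ref{fact:cont}, every protocol with error $\delta$ therefore sends at least
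\[
\tfrac12\cmi-\delta\log|R|-1
\]
qubits from Alice to Bob. Saving $m$ qubits thus requires $\log|R|\ge(m-1)/\delta$. The state in Theorem \ref{thm:compare} has $\log|R|=\lceil\pi/\delta\rceil m$.

For functions of classical inputs, pointer chasing separates consecutive numbers of rounds exponentially \cite{NW93,KNTZ07}. No larger gap is possible there, because an entanglement-assisted protocol with $q$ qubits can be replaced by a non-interactive one with $2^{O(q)}$ bits \cite{SZ08}. That simulation uses the inputs many times. The conversion in Section \ref{sec:rounds} shows that no bound in terms of $q$ alone exists for quantum inputs. Extra rounds were also known to reduce the entanglement cost of some tasks when classical communication is free \cite{WSM19}. Our setting is the opposite one, with free entanglement and counted communication.

\section{Conclusion}

One-shot state redistribution contains every two-party pure-state conversion, with its schedule of messages preserved. Each additional round can lower its cost from nearly $\log|C|$ to a constant, and interaction matters at second order for i.i.d.\ sources. The bound of \cite{AJW18} is not near-optimal, and the two kinds of one-shot conditional mutual information in Section \ref{sec:compare} cannot describe the cost.

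We have not given a formula for the one-way cost, and our results do not exclude one of a different kind. For the interactive cost, Corollary \ref{cor:functions} shows that a formula would settle the corresponding question for quantum communication complexity. We do not know whether this cost can be computed up to a constant factor. It would also be interesting to determine the second-order term with interaction, and to decide whether Theorem \ref{thm:rounds} holds with messages whose length does not grow with $r$.

\end{document}
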